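\documentclass{article}

\usepackage{amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fait}[lem]{Fact}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\proof}{\noindent{\bf Proof.}~}
\newcommand{\qed}{\ \hfill$\square$\bigskip}
\newcommand{\rk}{\hbox{\rm rk}\,}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\o}{^\circ}

\title{Generous cosets, torsion, and inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaligot proved that a proper normalizing coset $wH$ of a definable subgroup is never
generous in a connected group of finite Morley rank whose generic elements lie in
connected nilpotent subgroups. We remove the assumption on generic elements, except when
$w$ has odd order modulo $H$ and $H$ properly involves a certain kind of simple group
without involutions. His corollary on the action of Weyl groups is proved with no exception.
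\end{abstract}

A definable subset of a group of finite Morley rank is {\em generous} if its conjugates
cover a generic subset of the group. Since \cite{CJ04}, a standard way to bound a Weyl group
has been to show that an unwanted element $w$, normalizing a subgroup $H$, would make the
coset $wH$ generous. One then needs to know that such cosets cannot be generous.

The general result in this direction is due to Jaligot \cite[Theorem 1]{Jal08}. If $G$ is
connected and its generic elements lie in connected nilpotent subgroups, then $wH$ is not
generous whenever $H$ is definable and $w\in N(H)\setminus H$. The hypothesis is a form of the
Genericity Conjecture of \cite{Jal06,BBC07}. It is known for minimal simple groups
\cite[Proposition 8.1]{BBC07} but is open in general. A variant of the theorem for groups
with solvable local subgroups is in \cite[\S4.2]{DJ12}. In another direction, Burdges and
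Cherlin show that the definable hull of a generic element is $p$-divisible if $G$ has no
infinite elementary abelian $p$-subgroup \cite[Theorem 1]{BC09}. In such a group, this
excludes generous cosets of order divisible by $p$.

All these results restrict the ambient group. Here we take an arbitrary connected group, and
locate the obstruction inside $H$. Recall that a {\em decent torus} is a definable divisible
abelian group which is the definable hull of its torsion, and that a {\em $p$-unipotent} group
is a definable connected nilpotent $p$-group of bounded exponent. An infinite simple group is
{\em minimal simple} if its proper definable connected subgroups are solvable. Sections are
always definable.

We call a connected group $X$ of finite Morley rank {\em $p$-exotic} if
\begin{itemize}
\item
$X$ has an element of order $p$, but no nontrivial decent torus, and
\item
$X$ has an infinite definable simple normal subgroup $S$ such that $C_X(S)=1$ and $X/S$ is
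$p$-unipotent, possibly trivial.
\end{itemize}
Such an $S$ would be a counterexample to the Cherlin--Zilber conjecture, and would have no
involutions.

\begin{theo}\label{Main}
Let $G$ be a saturated connected group of finite Morley rank, $H$ a definable subgroup, and
$w$ an element of $N(H)$ such that $wH$ is generous. Then $w$ has finite odd order modulo $H$,
and the following hold for each prime $p$ dividing this order.
\begin{itemize}
\item[$(1)$]
Every definable connected subgroup containing a generic element of $G$ has a $p$-exotic section.
\item[$(2)$]
$H$ has a $p$-exotic section which is not a minimal simple group.
\end{itemize}
\end{theo}

Nilpotent groups have no exotic sections, so item $(1)$ contains Jaligot's theorem in its
saturated form. Item $(2)$ is the main point. It gives the following, where saturation is not
needed.

\begin{cor}\label{CorCases}
Let $G$ be any connected group of finite Morley rank, $H$ a definable subgroup, and
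$w\in N(H)\setminus H$. Then $wH$ is not generous in each of the following cases.
\begin{itemize}
\item[$(a)$]
$H\o$ is solvable or, more generally, every infinite simple section of $H$ of rank less than
$\rk(H)$ contains an involution.
\item[$(b)$]
The order of $w$ modulo $H$ is even.
\item[$(c)$]
The order of $w$ modulo $H$ is divisible by a prime $p$ for which $H$ has no infinite
elementary abelian $p$-subgroup.
\end{itemize}
\end{cor}

Case $(a)$ allows $H\o$ to be a bad group, or any minimal counterexample to the
Cherlin--Zilber conjecture. It also shows that a single generous solvable-by-finite subgroup
is enough to produce a generous Carter subgroup (Corollary \ref{CorCarter}). We have not been
able to exclude the configuration left by Theorem \ref{Main}, so the statement with no
hypothesis at all remains open. On the other hand, the application to Weyl groups in
\cite[Corollaries 2 and 13]{Jal08} holds in all connected groups, by a short separate argument.

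\begin{theo}\label{Weyl}
Let $G$ be any connected group of finite Morley rank, $H$ a definable connected generous
subgroup, $w\in N(H)\setminus H$, and $n\geq 1$ an integer with $w^n\in H$. Then
$\{h^{w^{n-1}}\cdots h^wh~|~h\in H\}$ is not generic in $H$. In particular, if the $n$-th powers
are generic in $H$, then $w$ does not centralize $H$.
\end{theo}

The proof of Theorem \ref{Main} $(2)$ compares a generic element with its inverse. The two
have the same type, yet they cannot be conjugate in a group without involutions. This is how
centralizers are shown to be infinite in \cite{BBC07}, and the idea appears again in a lemma of
Alt{\i}nel in \cite[\S3]{BC09}. In those arguments the generic element lies in a unique conjugate
of the set considered. Here it lies in finitely many conjugates of $\gen{w}H$, and inversion may
exchange their roles. Our task is to find a $p$-subgroup which they have in common.

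\section{Background and torsion}\label{SecBackground}

We refer to \cite{BN94,Poi87} for the general theory. Ranks of definable sets, and hence
generosity, are unchanged in elementary extensions. Unless stated otherwise we work in a large
saturated structure. The letter $M$ denotes a small elementary substructure over which the groups
and cosets given at the outset are defined. An {\em $M$-automorphism} is an automorphism of the
whole structure fixing $M$ pointwise, and generic elements are generic over $M$.
A coset of a connected group has a unique generic type, so the $M$-automorphisms are transitive
on its generic elements. The rank of types is additive.

We write $d(x)$ for the definable hull of an element $x$, and $U_p(G)$ for the largest normal
$p$-unipotent subgroup of $G$. For a subset $Y$ and a subgroup $H$, the union of the
$H$-conjugates of $Y$ is denoted by $Y^H$. A {\em $p$-torus} is a divisible abelian $p$-group.
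All groups in the following facts have finite Morley rank, and all actions are definable.

\begin{fait}\label{FactBasic}
{\bf \cite{BN94}}
\begin{itemize}
\item[$(1)$]
The group $d(x)$ is the direct product of a divisible abelian group and a finite cyclic group.
A $p$-element of a definable quotient lifts to a $p$-element.
\item[$(2)$]
If $R$ is connected and solvable, with no nontrivial $p$-torus, then $U_p(R)$ is the set of all
$p$-elements of $R$.
\item[$(3)$]
Every group has a largest solvable normal subgroup, its solvable radical, and it is definable.
If $H$ is connected with trivial solvable radical, then its socle $N$ is a direct product of
finitely many infinite definable simple normal subgroups of $H$, and $C_H(N)=1$.
\end{itemize}
\end{fait}

\begin{fait}\label{FactTori}
Let $G$ be a connected group.
\begin{itemize}
\item[$(1)$]
{\bf \cite{Che05}} The maximal decent tori of $G$ are conjugate.
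\item[$(2)$]
{\bf \cite[Theorem 1]{AB08}, \cite{Fre09}} The centralizer of a decent torus of $G$ is connected.
\item[$(3)$]
{\bf \cite[\S1]{BC09}} If $T$ is a maximal decent torus of $G$, then $C_G(T)/T$ has no
nontrivial decent torus.
\item[$(4)$]
{\bf \cite[Theorem 1]{BC09}} If $g$ is generic in $G$, then $d(g)$ contains a maximal decent
torus of $G$. If moreover $G$ has no nontrivial $p$-unipotent subgroup, then $d(g)$ is
$p$-divisible.
\end{itemize}
\end{fait}

\begin{fait}\label{FactTorsion}\
\begin{itemize}
\item[$(1)$]
{\bf \cite[\S2]{BBC07}} A group has no nontrivial $p$-torus if and only if its $p$-elements have
bounded order.
\item[$(2)$]
{\bf \cite[Theorem 3]{BBC07}} A connected group with an element of order $p$ has an infinite
abelian $p$-subgroup.
\item[$(3)$]
{\bf \cite[Theorem 5]{BBC07}} If a four-group $V$ acts on a connected group $S$ without
involutions, then $S$ is generated by the $C\o_S(v)$ for $1\neq v\in V$.
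\item[$(4)$]
{\bf \cite{ABC08}} A simple group with a nontrivial $2$-unipotent subgroup is an algebraic group
over an algebraically closed field.
\end{itemize}
\end{fait}

The next fact combines Zilber's field theorem \cite[Theorem 9.1]{BN94} with Wagner's theorem on
fields of positive characteristic \cite{Wag01}.

\begin{fait}\label{FactField}
If a connected abelian group $A$ acts on an infinite $A$-minimal elementary abelian $p$-group
$V$, then $A/C_A(V)$ is a decent torus, possibly trivial.
\end{fait}

A group has {\em unipotent type} if it has no nontrivial decent torus, or equivalently no
nontrivial $p$-torus for any $p$. By Facts \ref{FactBasic} $(1)$ and \ref{FactTorsion} $(1)$, this
property passes to sections. By Fact \ref{FactTorsion} $(2)$, a connected group of unipotent type
with an element of order $p$ has a nontrivial elementary abelian $p$-unipotent subgroup.
Simple algebraic groups contain nontrivial $p$-tori, so by Fact \ref{FactTorsion} $(4)$ an
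infinite simple group of unipotent type has no involutions.

In a group of unipotent type, the divisible part of $d(x)$ is torsion-free. For any set $\pi$ of
primes we can therefore write
$$x=x_\pi x_{\pi'},$$
where the two factors commute, $x_\pi$ is a $\pi$-element, and $d(x_{\pi'})$ has no
$\pi$-torsion, by decomposing $x$ inside $d(x)$. There is no other such decomposition $x=ab$.
Indeed, $d(x)\leq\gen{a}\times d(b)$. In this product the $\pi$-elements lie in $\gen{a}$, and the
$\pi$-divisible subgroup $d(x_{\pi'})$ lies in $d(b)$. It follows that the decomposition is
preserved by definable homomorphisms and by automorphisms of the structure. We call $x$ a
{\em $p'$-element} if $x_p=1$.

The first two lemmas use arguments familiar from \cite{BBC07}.

\begin{lem}\label{LemCentralize}
In a connected group $B$ of unipotent type, every $p'$-element centralizes $U_p(B)$.
\end{lem}
\proof
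Let $U=U_p(B)$. It suffices to show that $B/C_B(U)$ is a $p$-group. If not, it has an element of
infinite order or of prime order $q\neq p$. In both cases it has a nontrivial definable connected
abelian subgroup $A$ without $p$-torsion. Choose a central series of $U$ consisting of definable
connected $A$-invariant subgroups, with $A$-minimal factors. These factors are elementary
abelian, and $A$ centralizes them by Fact \ref{FactField}. An automorphism which is trivial on all
these factors has order a power of $p$. Hence $A=1$, a contradiction.
\qed

\begin{lem}\label{LemNoExotic}\
\begin{itemize}
\item[$(1)$]
If $B$ is connected, of unipotent type, and has no $p$-exotic section, then $B/U_p(B)$ has no
$p$-torsion.
\item[$(2)$]
There is no $2$-exotic group.
\end{itemize}
\end{lem}
\proof
$(1)$. Let $R$ be the solvable radical of $B$. Suppose that $B/R\o$ has $p$-torsion. Then it has a
nontrivial $p$-unipotent subgroup, whose image $V$ in $B/R$ is nontrivial. By
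Fact \ref{FactBasic} $(3)$, $V$ acts nontrivially on some simple factor $S$ of the socle of $B/R$.
Then $SV/C_{SV}(S)$ is $p$-exotic, a contradiction. Hence all $p$-elements of $B$ lie in $R\o$, and
so in $U_p(R\o)=U_p(B)$. We conclude by lifting torsion.

$(2)$. In a $2$-exotic group, an elementary abelian $2$-unipotent group $A$ would act nontrivially
on a connected group $S$ without involutions. Let $S_0\leq S$ be minimal among the definable
connected $A$-invariant subgroups not centralized by $A$. The infinite group $A/C_A(S_0)$ contains
a four-group $V$. For $1\neq v\in V$, the subgroup $C\o_{S_0}(v)$ is proper and $A$-invariant, hence
centralized by $A$. This contradicts Fact \ref{FactTorsion} $(3)$.
\qed

The following conjugacy argument is taken from \cite[\S4]{BBC07} and \cite[\S4]{BC09}.

\begin{lem}\label{LemConj}
Let $N$ be a definable connected normal subgroup of a group of unipotent type, and let $a$ and $b$
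be $\pi$-elements with $aN=bN$. If $C\o_N(a)$ and $C\o_N(b)$ have no $\pi$-torsion, then $a$ and $b$
are $N$-conjugate.
\end{lem}
\proof
Let $C=C\o_N(a)$. Every element of $aC$ has $\pi$-part $a$. Consider the map $(z,x)\mapsto z^x$ from
$aC\times N$ to $aN$. If $z^x=z_1^{x_1}$, then $a^x=a^{x_1}$, so $x_1\in C_N(a)x$, and $x_1$
determines $z_1$. Thus the fibers have rank at most $\rk(C)$, and $(aC)^N$ is generic in $aN$. The
same holds for $(bC\o_N(b))^N$. These two sets therefore meet, and the $\pi$-part of a common element
is $N$-conjugate to both $a$ and $b$.
\qed

\section{Cosets and finiteness}\label{SecFinite}

In Theorem \ref{Main} we may assume $H$ connected. Indeed, $wH$ is a finite union of cosets $w'H\o$,
one of them is generous, and the order of $w$ modulo $H$ divides that of $w'$ modulo $H\o$.

In this section $G$ is connected, $H$ is a definable connected subgroup, and $w\in N(H)$. We allow
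$w\in H$. For $z\in wH$, let
$$F(z)=\{u\in G~|~z^u\in wH\}.$$
This set is a union of cosets $uH$ and contains $C_G(z)$. We need Jaligot's characterization of
generosity \cite{Jal06,Jal08} in the following form.

\begin{lem}\label{LemCrit}
Let $(y,a)$ be generic in $wH\times G$. The following are equivalent.
\begin{itemize}
\item[$(i)$] $wH$ is generous in $G$.
\item[$(ii)$] $F(y)$ is a finite union of cosets $uH$.
\item[$(iii)$] $y^a$ is generic in $G$.
\end{itemize}
\end{lem}
\proof
Define $\mu:wH\times G\to G$ by $\mu(z,x)=z^x$. The map $u\mapsto(z^u,u^{-1}x)$ is a bijection from
$F(z)$ to the fiber of $\mu$ through $(z,x)$.

Assume $(i)$. Take $g$ generic in $G$, and $(z,x)$ of maximal rank over $M\cup\{g\}$ in
$\mu^{-1}(g)$. Then
$$\rk(z,x/M)=\rk(G)+\rk(F(z))\geq\rk(G)+\rk(H).$$
So $(z,x)$ is generic in $wH\times G$ and $\rk(F(z))=\rk(H)$. As $z$ and $y$ have the same type, $(ii)$
follows. If $(ii)$ holds, then $(y,a)$ has rank at most $\rk(H)$ over $M\cup\{y^a\}$, and additivity
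gives $(iii)$. Clearly $(iii)$ implies $(i)$.
\qed

\begin{lem}\label{LemDescent}
Assume $wH$ generous in $G$, and let $K=\gen{w}H$.
\begin{itemize}
\item[$(1)$]
The group $K/H$ is finite, so $K$ is definable and $K\o=H$.
\item[$(2)$]
The coset $wH$ is generous in every definable connected subgroup of $G$ containing $K$.
\item[$(3)$]
If $L\leq K$ is definable and $L^H\cap wH$ is generic in $wH$, then $w'L\o$ is generous in $G$ for
some $w'\in L\cap wH$.
\item[$(4)$]
If $y$ is generic in $wH$, then $d(y)\cap H$ contains a maximal decent torus of $G$.
\end{itemize}
\end{lem}
\proof
Take $(y,a)$ as in Lemma \ref{LemCrit}, with the subgroups in $(2)$ and $(3)$ defined over $M$. As
$C_G(y)\subseteq F(y)$, the subgroup $C_H(y)$ has finite index in $C_G(y)$. So $y$ has finite order
modulo $H$, which is $(1)$. Condition $(ii)$ passes to subgroups, which gives $(2)$.

In $(3)$, the generic element $y^a$ is conjugate to an element of $L\cap wH$. This set is therefore
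generous, and it is a finite union of cosets of $L\o$.

Finally, Fact \ref{FactTori} $(4)$ applied to $y^a$ shows that $d(y)$ contains a maximal decent torus
of $G$. Being a connected subgroup of $K$, it lies in $H$.
\qed

The next lemma plays the role which the normalizer condition has in \cite{Jal08}. The element $y$ is
not required to belong to $V$, and the parameters defining $V$ may depend on $y$.

\begin{lem}\label{LemAbsorb}
Assume $wH$ generous in $G$, and let $y$ be generic in $wH$. Let $V_0\trianglelefteq V$ be definable
connected subgroups of $G$ normalized by $y$, with $V_0\leq H$. If $V/V_0$ is $p$-unipotent and $y$
induces on it an automorphism of order a power of $p$, then $V\leq H$.
\end{lem}
\proof
We argue by induction on $\rk(V/V_0)$, and may assume $V_0<V$. The elements of order dividing $p$ in
$Z(V/V_0)$ form an infinite group. On this group $y-1$ is a nilpotent endomorphism, so its kernel is
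infinite. Let $V_1/V_0$ be the connected component of the kernel. For $v\in V_1$ we have
$y^v\in yV_0\subseteq wH$, so $V_1\subseteq F(y)$. By Lemma \ref{LemCrit}, $V_1\cap H$ has finite index
in the connected group $V_1$. Thus $V_1\leq H$, and induction applies to $V/V_1$.
\qed

\noindent
{\bf Proof of Theorem \ref{Main} $(1)$.}
We know that $w$ has finite order modulo $H$. Let $p$ be a prime. Suppose that a definable connected
subgroup $B$ with no $p$-exotic section contains a generic element of $G$. We show that $p$ does not
divide the order of $w$ modulo $H$.

By Lemma \ref{LemCrit} $(iii)$, after moving $B$ by an automorphism of the structure and a conjugation,
we may assume that it contains a generic element $y$ of $wH$. Let $T\leq d(y)\cap H$ be a maximal decent
torus of $G$. Then $T\leq B$ and $y\in C_B(T)$. By Fact \ref{FactTori}, the group
$\overline{B}=C_B(T)/T$ is connected and of unipotent type. Let $V/T=U_p(\overline{B})$. By
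Lemma \ref{LemCentralize}, $y$ acts on $V/T$ as the $p$-element $\overline{y}_p$ does. Hence $V\leq H$
by Lemma \ref{LemAbsorb}.

By Lemma \ref{LemNoExotic} $(1)$, the group $d(y)/(d(y)\cap V)$ has no $p$-torsion. The same is then true
of its quotient $d(y)/(d(y)\cap H)\simeq\gen{w}H/H$, as desired.

By Lemma \ref{LemNoExotic} $(2)$, this applies with $p=2$ and $B=G$. So the order of $w$ modulo $H$ is odd.
\qed

\section{Cosets and minimality}\label{SecMinimal}

We now leave the ambient group aside and study a coset inside the group it generates. We first record a
known property of minimal simple groups, with its proof; see \cite[Lemma 2.1]{Bur07} and the proof of
\cite[Proposition 8.1]{BBC07}.

\begin{lem}\label{LemMinSimple}
In a minimal simple group $S$ of unipotent type, the maximal $p$-unipotent subgroups are conjugate, and
distinct ones intersect trivially.
\end{lem}
\proof
Suppose that two distinct maximal $p$-unipotent subgroups $U_1$ and $U_2$ have
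$V=(U_1\cap U_2)\o\neq1$, and choose them with $\rk(V)$ maximal. The group $N\o_S(V)$ is solvable. Let
$U_3$ be a maximal $p$-unipotent subgroup containing $U_p(N\o_S(V))$. It contains $N\o_{U_i}(V)>V$ for
$i=1,2$, so $U_1=U_3=U_2$, a contradiction. Now let $U_1$ and $U_2$ be maximal $p$-unipotent subgroups
with a common element $u\neq1$. Then $U_p(C\o_S(u))$ contains the infinite groups $Z\o(U_1)$ and
$Z\o(U_2)$, and what we have just proved gives $U_1=U_2$.

Let $U\neq1$ be a maximal $p$-unipotent subgroup, defined over $M$. Then $B=N\o_S(U)$ is solvable, and $U$
is the set of its $p$-elements. Let $b$ be generic in $B$. If $b_p=1$, then $b$ centralizes $U$ by
Lemma \ref{LemCentralize}. For a nontrivial $u\in U$ taken in $M$, the element $bu$ would then be generic
with $p$-part $u$, which is impossible as $b$ and $bu$ have the same type. So $b_p\neq1$.

It follows that $b^x\in B$ only if $x\in N_S(U)$. By Lemma \ref{LemCrit}, a generic element of $S$
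therefore has a nontrivial $p$-part, lying in a conjugate of $U$. Applying this to two choices of $U$, we
find conjugates which intersect nontrivially, and hence coincide.
\qed

For the rest of the section, $K$ is a group of finite Morley rank, $H=K\o$, and $K=\gen{w}H$. We call the
coset $wH$ {\em minimal} if $L^H\cap wH$ is nongeneric in $wH$ for every proper definable subgroup $L$ of
$K$. Taking preimages shows that the image of a minimal coset in a definable quotient of $K$ is minimal.
Minimality will be used through the following lemma.

\begin{lem}\label{LemRigid}
Let $wH$ be minimal, $y$ generic in $wH$, and $Y$ a definable subset of $K$ normalized by $y$, with
arbitrary parameters. If the image of $Y$ under every $M$-automorphism is $H$-conjugate to $Y$, then $K$
normalizes $Y$.
\end{lem}
\proof
Let $y'$ be generic in $wH$ over $M$ and the parameters of $Y$. Some $M$-automorphism sends $y$ to $y'$,
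so $y'$ normalizes an $H$-conjugate of $Y$. Thus $N_K(Y)^H\cap wH$ contains $y'$, and is generic in $wH$.
Hence $N_K(Y)=K$.
\qed

\begin{prop}\label{PropCentral}
Assume that $K$ has unipotent type, that $wH$ is minimal, and that every $p$-exotic section of $H$ is
minimal simple. Let $y$ be generic in $wH$. Then $y_pU_p(H)$ is central in $K/U_p(H)$, and is defined
over $M$.
\end{prop}
\proof
By Fact \ref{FactBasic} $(2)$, $U_p(H/U_p(H))=1$. So the center of $K/U_p(H)$ has only finitely many
$p$-elements, and the second assertion follows from the first.

Let $t=y_p$. We argue by induction on $\rk(H)$, the case $H=1$ being clear. The hypotheses pass to
quotients, so we may assume $U_p(H)=1$. We must show that $t\in Z(K)$. As $H$ is connected,
$K=\gen{y}H$, and $t$ commutes with $y$, it is enough to show that $t^H$ is finite.

Let $R$ be the connected component of the solvable radical of $H$, and suppose first that $R\neq1$. As
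$U_p(H/R)=1$, the coset $tR$ is defined over $M$ by induction. As $U_p(R)=1$, the group $R$ has no
$p$-torsion. By Lemma \ref{LemConj}, the images of $t$ under $M$-automorphisms are all $R$-conjugate to
$t$. Lemma \ref{LemRigid}, with $Y=\{t\}$, gives $t\in Z(K)$.

We may thus assume that the solvable radical of $H$ is finite. Factoring it out does not affect the
finiteness of $t^H$, so we may assume it trivial. Let $N$ be the socle of $H$, and $J/N=U_p(H/N)$. Let $S$
be a simple factor of $N$. If $J/C_J(S)$ were larger than the image of $S$, it would be $p$-exotic and not
simple. Hence $J$ induces inner automorphisms on each factor, and $J=NC_J(N)=N$. By induction,
$$\hbox{the coset $tN$ is defined over $M$.}$$

The group $C_K(N)$ meets $H$ trivially, so it is a finite normal subgroup of $K$. It therefore suffices to
show that $t$ centralizes $N$. Suppose that $t$ does not centralize some factor $S$. We pass to the
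quotient of $K$ by the centralizer of the product of the $K$-conjugates of $S$, and keep the same notation
for the images. The coset $wH$ is still minimal and $tN$ is still defined over $M$. Moreover
$$C_K(N)=1,\qquad t\neq1,\qquad N=S_1\times\cdots\times S_k,$$
and $y$ permutes the simple factors $S_i$ transitively. In particular $t\notin Z(K)$. By
Lemma \ref{LemRigid}, some $M$-automorphism sends $t$ to an element $t'\in tN$ which is not $N$-conjugate
to $t$. This has two consequences.

First, $C\o_N(t)$ has $p$-torsion. Otherwise $C\o_N(t')$ would have none either, contrary to
Lemma \ref{LemConj}. So the $S_i$ are $p$-exotic, and hence minimal simple.

Secondly, let $r$ be the length of the orbits of $\gen{t}$ on the factors. It is the same for all orbits
because $t$ commutes with $y$. We claim that $t^r\neq1$. Write
$$N=N_0\times N_0^t\times\cdots\times N_0^{t^{r-1}},$$
where $N_0$ is the product of one factor from each orbit. For $m,n\in N$ we have
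$(tn)^m=t(m^t)^{-1}nm$. So conjugation by a suitable $m\in N_0^{t^j}$ removes the coordinate of index $j$
of $n$, and otherwise changes only the coordinate of index $j+1$ modulo $r$. Doing this for
$j=1,\dots,r-1$, we conjugate $t'$ to some $tn$ with $n\in N_0$. If $t^r=1$, then $t'^r=1$, and so
$$1=(tn)^r=n^{t^{r-1}}\cdots n^tn.$$
This forces $n=1$, contrary to the choice of $t'$. The claim is proved.

Now $t^r$ normalizes each $S_i$, and $y$ permutes transitively the groups $C_i=C\o_{S_i}(t^r)$. Since
$t^r\neq1$ and $C_K(N)=1$, each $C_i$ is proper in $S_i$, hence solvable. Since
$C\o_N(t)\leq C_1\times\cdots\times C_k$, each $C_i$ has $p$-torsion, so $U_p(C_i)\neq1$. By
Lemma \ref{LemMinSimple}, $U_p(C_i)$ lies in a unique maximal $p$-unipotent subgroup $V_i$ of $S_i$. By
uniqueness, $y$ normalizes
$$Y=V_1\times\cdots\times V_k.$$
The image of $Y$ under an $M$-automorphism is again a product of maximal $p$-unipotent subgroups of the
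$S_i$. It is thus $N$-conjugate to $Y$, by Lemma \ref{LemMinSimple}. By Lemma \ref{LemRigid}, $Y$ is normal
in $K$. This contradicts the simplicity of the $S_i$.
\qed

The group $U_p(H)$ need not be centralized by $y_{p'}$, as this element may lie outside $H$. In order to
use Lemma \ref{LemAbsorb}, we pass to a smaller group.

\begin{prop}\label{PropU}
Under the assumptions of Proposition \ref{PropCentral}, $K$ has a normal $p$-unipotent subgroup $U$ such
that, for all generic elements $y$ and $z$ of $wH$,
\begin{itemize}
\item[$(1)$] $y_pU=z_pU$, and
\item[$(2)$] $U$ is the largest $p$-unipotent subgroup of $C_H(y_{p'})$.
\end{itemize}
\end{prop}
\proof
Fix a generic element $y$ of $wH$, and let $t=y_p$ and $s=y_{p'}$. By Proposition \ref{PropCentral}, the
group $P=\gen{t}U_p(H)$ is normal in $K$ and defined over $M$.

Let $h$ be a $p'$-element of $H$. It centralizes $U_p(H)$ by Lemma \ref{LemCentralize}, and $t^h=tu$ with
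$u\in U_p(H)$. If $e$ is the order of $u$, then $h^e$ centralizes $t$. As $h\in d(h^e)$, we see that $h$
centralizes $P$. So in $\widetilde{K}=K/C_K(P)$, the connected component $\widetilde{H}$ is a $p$-group.
In particular $\widetilde{s}$ has finite order, prime to $p$.

The coset $\widetilde{s}\widetilde{H}$ is defined over $M$, as $\widetilde{K}/\widetilde{H}$ is finite. By
Lemma \ref{LemConj}, with $\pi$ the set of primes other than $p$, every $M$-automorphism sends
$\widetilde{s}$ to an $\widetilde{H}$-conjugate. By Lemma \ref{LemRigid}, $\widetilde{s}$ is central in
$\widetilde{K}$, and it is therefore fixed by all $M$-automorphisms. Hence $C_P(s)$ is normal in $K$ and
defined over $M$. Let
$$U=C\o_P(s).$$
This is a normal $p$-unipotent subgroup of $K$. As $t\in C_P(s)$ and $C_P(s)/U$ is finite, both $U$ and $tU$
are defined over $M$. They are thus independent of the choice of $y$, which proves $(1)$.

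For $(2)$, let $V$ be a $p$-unipotent subgroup of $C_H(s)$, and $v\in V$. We work in $\overline{K}=K/P$,
where $\overline{y}=\overline{s}$ is a $p'$-element and is generic in $\overline{w}\overline{H}$. The element
$\overline{y}\,\overline{v}$ lies in the same coset, and has $p$-part $\overline{v}$ and $p'$-part
$\overline{y}$. Hence $\overline{y}$ is fixed by every $M$-automorphism fixing $\overline{y}\,\overline{v}$,
and
$$\rk(\overline{y}\,\overline{v}/M)\geq\rk(\overline{y}/M).$$
So $\overline{y}\,\overline{v}$ is generic as well. It has the same type as $\overline{y}$, and its $p$-part
$\overline{v}$ must be trivial. Thus $V\leq P$, and $V\leq C\o_P(s)=U$.
\qed

\section{Cosets and inversion}\label{SecInversion}

\noindent
{\bf Proof of Theorem \ref{Main} $(2)$.}
Suppose that $wH$ is generous in $G$, that $p$ divides the order of $w$ modulo $H$, and that all $p$-exotic
sections of $H$ are minimal simple. By Section \ref{SecFinite}, $p$ is odd and we may assume $H$ connected.
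We make three reductions which preserve these assumptions, enlarging $M$ as necessary. At each stage $K$
denotes $\gen{w}H$.

Let $T$ be a maximal decent torus of $H$. By Lemma \ref{LemDescent} $(4)$ and the conjugacy of maximal
decent tori in $H$, the torus $T$ is maximal in $G$, and a generic element of $wH$ centralizes an
$H$-conjugate of $T$. By Lemma \ref{LemDescent} $(3)$, with $L=C_K(T)$, there is a generous coset
$w'L\o\subseteq wH$ with $w'\in L$. It is generous in the connected group $C_G(T)$ by
Lemma \ref{LemDescent} $(2)$. Moreover $T\leq L\o$, and $p$ divides the order of $w'$ modulo $L\o$. Passing
to $C_G(T)/T$, we may assume that
$$\hbox{$G$ has unipotent type.}$$

Let $O=U_2(G)$. By Lemma \ref{LemNoExotic}, $G/O$ has no involutions. The image of $wH$ is generous in
$G/O$. The kernel of the map from $K/H$ onto $KO/HO$ is the $2$-group $H(K\cap O)/H$, so $p$ divides the
order of $KO/HO$. We may thus assume that
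$$\hbox{$G$ has no involutions.}$$

Finally, consider the generous cosets $w'H'\subseteq wH$, where $H'$ is definable, connected, and normalized
by $w'$. The order of $w'$ modulo $H'$ is always divisible by $p$. Replacing $wH$ by such a coset of least
rank, we may assume by Lemma \ref{LemDescent} $(3)$ that
$$\hbox{$wH$ is minimal.}$$

Let $U$ be given by Proposition \ref{PropU}, and let $(y,a)$ be generic in $wH\times G$. Then $y^a$ is generic
in $G$, and so is its inverse. Some $M$-automorphism sends the first to the second. Let $(z,b)$ be the image
of $(y,a)$, and let $x=ab^{-1}$. Then $z$ is generic in $wH$ and
$$z=(y^{-1})^x.$$

The group $U$ is normalized by $y$ and centralized by $y_{p'}$. Hence $U^x$ is normalized by $z$ and
centralized by $z_{p'}$. Lemma \ref{LemAbsorb}, applied to $z$ with $V_0=1$, gives $U^x\leq H$.
Proposition \ref{PropU} $(2)$, applied to $z$, then gives $U^x\leq U$. So $x$ normalizes $U$. By
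Proposition \ref{PropU} $(1)$,
$$y_pU=z_pU=(y_p^{-1}U)^x.$$
Thus $x$ inverts the element $y_pU$ of $N_G(U)/U$, and $x^2$ centralizes it. As $G$ has no involutions,
$x\in d(x^2)$, so $x$ centralizes it as well. Since $p$ is odd, we get $y_p\in U\leq H$. But then
$wH=y_{p'}H$ has order prime to $p$ in $K/H$, a contradiction.
\qed

\noindent
{\bf Proof of Corollary \ref{CorCases}.}
Each hypothesis passes to a saturated elementary extension. This is clear for $(b)$. For $(c)$, an infinite
elementary abelian $p$-subgroup lies in a definable one, and being infinite is a definable condition on
parameters. For $(a)$, let $S$ be an infinite simple section without involutions in the extension. By
compactness there is a bound $m$ such that, for each $x\neq1$ in $S$, every element of $S$ is a product of at
most $m$ conjugates of $x^{\pm1}$. This property, the absence of involutions, and the value of the rank are
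first-order conditions on the parameters of $S$. So a section of the same kind and rank exists in the original
group.

We may thus assume $G$ saturated. Suppose that $wH$ is generous. Theorem \ref{Main} excludes $(b)$. For each
prime $p$ dividing the order of $w$ modulo $H$, it also provides a $p$-exotic section $X$ of $H$ which is not
minimal simple.

Whether or not $X$ is simple, it has a proper definable connected nonsolvable subgroup. It therefore has an
infinite simple section of rank less than $\rk(H)$. This section has unipotent type, hence no involutions.
This excludes $(a)$.

The group $X$ also has a nontrivial $p$-unipotent subgroup $V$, which is a quotient of a definable connected
subgroup $B$ of $H$. For $p$ as in $(c)$, the definable hull of a generic element of $B$ is $p$-divisible by
Fact \ref{FactTori} $(4)$. This element then has trivial image in $V$, although its image is generic in $V$.
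This excludes $(c)$.
\qed

Recall that a {\em Carter subgroup} is a definable connected nilpotent subgroup having finite index in its
normalizer.

\begin{cor}\label{CorCarter}
Let $G$ be any connected group of finite Morley rank, and $H$ a definable generous subgroup satisfying
condition $(a)$ of Corollary \ref{CorCases}. Then $H\o$ is generous. In particular, $G$ has a generous Carter
subgroup if and only if it has a generous definable solvable-by-finite subgroup.
\end{cor}
\proof
One of the cosets of $H\o$ in $H$ is generous, and by Corollary \ref{CorCases} it can only be $H\o$. If $H\o$
is solvable, then it has a Carter subgroup $Q$ which is generous in $H\o$ \cite{CJ04,FJ08}. By
Lemma \ref{LemDescent} $(3)$ with $w=1$, applied in a saturated extension, $Q$ is generous in $G$. By
Lemma \ref{LemCrit} $(ii)$, it has finite index in $N_G(Q)$. The converse is trivial.
\qed

We close this section with two comments on the remaining case. First, the minimal simplicity of an exotic
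section $S$ was used only through its simplicity and the solvability of two kinds of subgroups. These are
$N\o_S(V)$, for $V$ a nontrivial $p$-unipotent subgroup, and $C\o_S(\tau)$, for $\tau$ a nontrivial definable
automorphism of order a power of $p$. So the section in Theorem \ref{Main} $(2)$ can be chosen either
nonsimple, or with a nonsolvable subgroup of one of these kinds.

Secondly, our three reductions do not use the assumption on sections. Any generous proper normalizing coset
thus leads to one, say $wH$, which is minimal and lies in a connected group without involutions. The coset
$w^{-1}H$ is then minimal and generous too. It is not conjugate to $wH$, since a conjugating element would
invert $\gen{w}H/H$. The unrestricted statement would therefore follow from the conjugacy of minimal generous
cosets in such groups, which we do not know how to prove.

\section{Cosets and powers}\label{SecPowers}

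In \cite{Jal08}, the result on the action of the Weyl group is deduced from the nongenerosity of $wH$. It is
enough to know that the set of $n$-th powers of $wH$ is not generous, and this is true in general. The proof
compares the definable hulls of two generic elements, in the manner of \cite[\S1]{BC09}.

\begin{lem}\label{LemPowers}
Let $G$ be a connected group of finite Morley rank, $H$ a definable subgroup, and $w\in N(H)$ of finite order
$m$ modulo $H$. If $n\geq1$ is not prime to $m$, then $\{x^n~|~x\in wH\}$ is not generous.
\end{lem}
\proof
Otherwise some conjugate $(wH)^a$ contains an element $x$ such that $x^n$ is generic in $G$. As
$\rk(x/M)\geq\rk(x^n/M)$, the element $x$ is generic too. So an $M$-automorphism sends $x$ to $x^n$, and $d(x)$
to its subgroup $d(x^n)$. These two groups have the same rank and degree, and are therefore equal. Hence $x$
lies in the definable group $(\gen{w^n}H)^a$. This gives $w\in\gen{w^n}H$, contrary to the assumption on $n$.
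\qed

\noindent
{\bf Proof of Theorem \ref{Weyl}.}
We may assume $G$ saturated. We have $(wh)^n=w^nh^{w^{n-1}}\cdots h^wh$, with $w^n\in H$. If the set in the
statement were generic in $H$, then so would be $\{x^n~|~x\in wH\}$. By Lemma \ref{LemCrit} $(iii)$, every
definable generic subset of the connected generous subgroup $H$ is generous. This contradicts
Lemma \ref{LemPowers}. Finally, if $w$ centralizes $H$, then the set in the statement is the set of $n$-th
powers of $H$, which gives the last assertion.
\qed

\end{document}
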